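\documentclass[11pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cX}{{\cal X}}
\newcommand{\w}[1]{\texttt{#1}}

\title{\bf Characterizing rigid and globally rigid\\ tensegrity graphs in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tensegrity graph is a graph whose edges are labelled as bars, cables and struts. It is weakly rigid (weakly globally rigid) in $\R^d$ if at least one of its generic realizations in $\R^d$ is rigid (globally rigid). Characterizations of these properties were known only for $d=1$.

We characterize both properties combinatorially in $\R^2$ and show that they can be tested in polynomial time. This extends the theorems of Laman and of Jackson and Jord\'an from bar frameworks to tensegrities. Weak rigidity is decided inside the globally linked clusters of the underlying graph. For example, every labelling of a globally rigid graph with at least five cables and five struts is weakly rigid. Weak global rigidity is decided by an orientation condition on the struts, and it is equivalent to the existence of a generic universally rigid realization.
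\end{abstract}

\section{Introduction}

A \emph{tensegrity graph} $T=(V,B\cup C\cup S)$ is a simple graph whose edges are partitioned into \emph{bars}, \emph{cables} and \emph{struts}. Forgetting the labels gives its \emph{underlying graph} $G=(V,E)$. A \emph{realization} of $T$ in $\R^d$ is a pair $(T,p)$ with $p:V\to\R^d$. We say that $(T,q)$ \emph{respects} $(T,p)$ if every bar has the same length, no cable is longer, and no strut is shorter under $q$ than under $p$. The realization $(T,p)$ is \emph{globally rigid} if every realization in $\R^d$ that respects it is congruent to it. It is \emph{rigid} if this holds for all $q$ near $p$, and \emph{universally rigid} if it holds for realizations in every $\R^D$, $D\geq d$. We call $p$ \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$. A planar realization is in \emph{general position} if any three of its points are affinely independent.

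If all edges are bars, then the rigidity and the global rigidity of a generic realization depend only on $G$, and we call $G$ itself rigid or globally rigid. In the plane this theory is well developed. The rigid graphs were described by Pollaczek-Geiringer and Laman \cite{Lam}. The globally rigid graphs are given by the next theorem, in which $\cR_2$ is the planar rigidity matroid.

\begin{theorem}\cite{JJ}\label{thm:JJ}
A graph on at least four vertices is globally rigid in $\R^2$ if and only if it is $3$-connected and $\cR_2$-connected.
\end{theorem}

Recently Jord\'an and Tanigawa \cite{JT} determined the \emph{globally linked} pairs in $\R^2$, that is, the pairs whose distance is fixed by the edge lengths in every generic realization. They also determined the \emph{globally linked clusters}, which are the maximal sets of pairwise globally linked vertices.

Much less is known once some of the constraints are inequalities. The generic theory of tensegrities goes back to Roth and Whiteley \cite{RW}. Here one generic realization may be rigid while another is not. Deciding whether all of them are rigid, or globally rigid, is co-NP-hard already on the line \cite{JJK,Gar}. The design question is whether a good realization exists. We say that $T$ is \emph{weakly rigid} (\emph{weakly globally rigid}) in $\R^d$ if some generic realization of $T$ in $\R^d$ is rigid (globally rigid).

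For $d=1$ these properties were characterized by Recski and Shai \cite{RS} and by Garamv\"olgyi \cite{Gar}, respectively. Jord\'an, Recski and Szabadka \cite{JRS} showed how to find \emph{some} weakly rigid cable-strut labelling of a graph in $\R^2$, when there is one. Oba and Tanigawa \cite{OT} studied super stable realizations in which the labelling may also be chosen freely. For a \emph{given} labelling the planar problem is recorded as open in \cite{JRS,CJT}. Only special families, such as complete graphs and wheels, appear to have been settled, see \cite{JJK,JRS}. In this paper we solve both problems in the plane.

A \emph{signed graph} is a multigraph in which each edge is a cable (sign $+$) or a strut (sign $-$). We write $ab\,|\,cd$ if it contains two vertex-disjoint paths of cables, one from $a$ to $b$ and one from $c$ to $d$. A path may consist of a single vertex. Let $W^*$ be the wheel with hub $h$ and rim $1234$ in which $21,1h,h3,34$ are cables and the other four edges are struts. A simple $3$-connected signed graph is \emph{exceptional} if, possibly after interchanging cables and struts, one of the following holds:

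\medskip\noindent
(X1) it has at most one strut,\\
(X2) it has exactly two struts $ab,cd$, and at least one of $ac\,|\,bd$ and $ad\,|\,bc$ fails,\\
(X3) it has exactly three struts, they form a path $ab,bc,cd$, and $ad\,|\,bc$ fails,\\
(X4) it is isomorphic to $W^*$.

\medskip
Each globally linked cluster $X$ of $G$ with $|X|\geq4$ carries a $3$-connected graph, called a \emph{block} of $G$. Its edges are the edges of $G[X]$ and the non-adjacent pairs of $X$ that also lie in another such cluster. The latter are \emph{virtual} edges. A \emph{signing} turns every block into a signed graph, where an edge that lies in several blocks receives a sign in each of them separately. A signing is \emph{compatible} with $T$ if every cable lying in a block receives $+$ at least once, every strut lying in a block receives $-$ at least once, and every virtual edge receives both signs.

\begin{theorem}\label{thm:rigid}
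A tensegrity graph $T$ with underlying graph $G$ is weakly rigid in $\R^2$ if and only if\\
(a) $G$ is rigid in $\R^2$,\\
(b) every edge of $G$ that lies in no block is a bar, and\\
(c) there is a compatible signing in which no block is exceptional.
\end{theorem}

A globally rigid graph on at least four vertices is its own only block. This gives the following.

\begin{corollary}\label{cor:five}
A cable-strut labelling of a globally rigid graph in $\R^2$ on at least four vertices is weakly rigid in $\R^2$ if and only if it is not exceptional. In particular, it is weakly rigid if it has at least five cables and at least five struts.
\end{corollary}

The graph $W^*$ shows that five cannot be lowered. To the best of our knowledge a statement of this type, with an unspecified constant, was first proposed in \cite{JRS}.

For global rigidity let $\tilde T$ be the signed graph obtained from $T$ by replacing each bar with a cable and a strut in parallel. An orientation of the struts of $\tilde T$ is \emph{coherent} if no cycle with exactly two struts can be traversed so that both struts are passed from tail to head.

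\begin{theorem}\label{thm:global}
Let $T$ be a tensegrity graph on at least four vertices with underlying graph $G$. The following are equivalent:\\
(a) $T$ is weakly globally rigid in $\R^2$,\\
(b) some generic realization of $T$ in $\R^2$ is universally rigid,\\
(c) $G$ is $3$-connected and $\cR_2$-connected, the cables of $\tilde T$ form a connected spanning subgraph, and the struts of $\tilde T$ have no coherent orientation.

The equivalence remains true if the realizations in (a) and (b) are only required to be in general position and $\cR_2$-connectivity is dropped from (c).
\end{theorem}

The last sentence covers underbraced tensegrities as well. The equivalence of (a) and (b) was known for bar frameworks in all dimensions \cite{CGT} and for tensegrities on the line \cite{Gar}. The conditions of Theorems \ref{thm:rigid} and \ref{thm:global} can be checked in polynomial time (Theorem \ref{thm:alg}).

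Our approach is to search for the stress first and to read the realization from the kernel of its Laplacian. A transversal double zero eigenvalue with prescribed signs can be lifted from a minor, by the method of Colin de Verdi\`ere \cite{CdV} in the form used in \cite{OT}. The realizations produced in this way are very degenerate. We make them generic by means of an irreducibility theorem of Denham, Schulze and Walther \cite{DSW}, which comes from the study of Feynman integrals. What remains is a problem about signed $3$-connected graphs.

Section \ref{sec:pre} collects the results we quote. Section \ref{sec:reg} develops the tools for constructing stresses, and Section \ref{sec:three} classifies the signed $3$-connected graphs. Theorems \ref{thm:rigid} and \ref{thm:global} are proved in Sections \ref{sec:rigid} and \ref{sec:global}. Section \ref{sec:con} discusses algorithms and higher dimensions.

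\section{Preliminaries}\label{sec:pre}

From now on realizations are in $\R^2$ unless stated otherwise. Let $H=(V,E)$ be a connected multigraph and let $\cX$ be the space of functions $x:V\to\R$ modulo constants. For an edge $e=uv$ put $x_e=x(u)-x(v)$, with some fixed order of the ends. A \emph{weighting} $\omega\in\R^E$ defines the quadratic form
$$Q_\omega(x)=\sum_{e\in E}\omega(e)\,x_e^2$$
on $\cX$. The \emph{nullity} of $\omega$ is $\dim\ker Q_\omega$, and $\omega$ is \emph{semidefinite} if $Q_\omega$ is positive semidefinite. We call $\omega$ a \emph{stress} of $(H,p)$ if
$$\sum_{uv\in E}\omega(uv)(p(u)-p(v))=0\quad\hbox{for all } v\in V,$$
that is, if both coordinate functions of $p$ lie in $\ker Q_\omega$. So a stress of a non-collinear realization has nullity at least two. A weighting is \emph{proper} if it is positive on every cable and negative on every strut.

The stresses of $(H,p)$ are the row dependencies of its \emph{rigidity matrix}, whose rank is at most $2|V|-3$. If this bound is attained at $p$, then the rank is constant near $p$, and hence the space of stresses varies continuously near $p$.

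\begin{theorem}\cite[Theorems 5.2 and 5.8]{RW}\label{thm:RW}
A generic realization $(T,p)$ is rigid if and only if the underlying graph of $T$ is rigid and $(T,p)$ has a proper stress.
\end{theorem}

\begin{theorem}\cite{Con82}\label{thm:super}
Suppose that $(T,p)$ has a proper semidefinite stress of nullity two and that its edges have at least three different directions. Then $(T,p)$ is universally rigid.
\end{theorem}

Such a realization is called \emph{super stable}. We need three facts about weightings of nullity two.

\begin{theorem}\label{thm:null}
Let $G=(V,E)$ be a simple $3$-connected graph.\\
(a) {\rm\cite{Alf,LSS}} Some realization of $G$ in general position has a stress of nullity two.\\
(b) {\rm\cite{GHT}} If $G$ is globally rigid, then every generic realization of $G$ has a stress of nullity two.\\
(c) {\rm\cite[Main Theorem]{DSW}} The complex weightings of $G$ of nullity at least two form an irreducible variety $\Delta(G)\subset{\mathbb C}^E$ of dimension $|E|-3$.
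\end{theorem}

In the language of \cite{DSW}, part (c) says that the second degeneracy scheme of a realization of a $3$-connected matroid, here the cycle matroid of $G$, is integral and has codimension three.

The matroid $\cR_2(G)$ is the row matroid of the rigidity matrix of a generic realization, and $G$ is \emph{$\cR_2$-connected} if this matroid is connected. Its connected components induce the \emph{$\cR_2$-components} of $G$. A component with one edge is an \emph{$\cR_2$-bridge}, and the others are \emph{non-trivial}. At a generic realization every stress vanishes on the $\cR_2$-bridges, and its restriction to each component is again a stress.

Take a non-trivial component $H$, and add an edge $ab$ for every non-adjacent pair $\{a,b\}$ that separates $H$. The maximal $3$-connected subgraphs of the resulting graph are the \emph{blocks} of $H$, and the added edges are the \emph{virtual} edges. By \cite[Lemma 6.1]{JT} this agrees with the description in the Introduction. The edges of $G$ in no block are the $\cR_2$-bridges. For the next lemma see \cite[Section 3]{JJ} and \cite[Section 3]{JT}.

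\begin{lemma}\label{lem:blocks}
Let $H$ be a non-trivial $\cR_2$-component of $G$.\\
(a) $H$ is a rigid induced subgraph of $G$, and it has at most one vertex in common with any other component.\\
(b) Every block of $H$ is $3$-connected and $\cR_2$-connected, and hence globally rigid.\\
(c) Every edge of $H$ lies in a block, and every virtual edge lies in at least two. The blocks of $H$ have an ordering $J_1,\dots,J_t$ such that for $i\geq2$ the intersection of $J_i$ with $J_1\cup\dots\cup J_{i-1}$ consists of one edge $e_i$ and its two ends.
\end{lemma}

\section{Regular weightings and minors}\label{sec:reg}

Let $\omega$ be a weighting of nullity two. A basis of $\ker Q_\omega$ defines a planar realization, the \emph{kernel realization}, which is unique up to affine transformations. We call $\omega$ \emph{regular} if the edges of non-zero length in this realization have at least three different directions. Equivalently, the forms $x_e^2$, $e\in E$, span the three-dimensional space of quadratic forms on $\ker Q_\omega$. A connected signed graph is \emph{stressable} if it has a proper regular weighting. This property is unchanged if cables and struts are interchanged.

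\begin{lemma}\label{lem:ift}
Let $\omega_0$ be a regular weighting of $H=(V,E)$.\\
(a) Near $\omega_0$ the weightings of nullity two form a manifold of dimension $|E|-3$.\\
(b) Let $P_{\omega,t}$ be a smooth family of quadratic forms on $\cX$, defined near $(\omega_0,0)$, with $P_{\omega,0}=Q_\omega$. Then for small $t$ there is a weighting $\omega_t$ such that $P_{\omega_t,t}$ has nullity two. As $t\to0$ we have $\omega_t\to\omega_0$, and the kernel of $P_{\omega_t,t}$ tends to $\ker Q_{\omega_0}$.
\end{lemma}

\begin{proof}
Write $\cX=K\oplus K'$ with $K=\ker Q_{\omega_0}$. Near $(\omega_0,0)$ the form $P_{\omega,t}$ is non-degenerate on $K'$. Its Schur complement $\Phi(\omega,t)$ is a quadratic form on $K$, which vanishes if and only if $P_{\omega,t}$ has nullity two. At $(\omega_0,0)$ the derivative of $\Phi$ with respect to $\omega(e)$ is the restriction of $x_e^2$ to $K$. These derivatives span all quadratic forms on $K$, so the implicit function theorem gives both statements.
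\end{proof}

In this paper a \emph{minor} of a signed graph is a connected signed graph obtained by deleting and contracting edges of either sign.

\begin{lemma}\label{lem:minor}
If a minor of $H$ is stressable, then so is $H$. If a connected spanning subgraph of $H$ has a proper regular semidefinite weighting, then so does $H$.
\end{lemma}

\begin{proof}
It suffices to undo one deletion or contraction of an edge $e$. Let $\omega_0$ be a proper regular weighting of the smaller graph, and let $t$ be small and have the sign of $e$.

For a deletion apply Lemma \ref{lem:ift}(b) to $P_{\omega,t}=Q_\omega+tx_e^2$. Extending $\omega_t$ by the weight $t$ on $e$ gives a proper weighting of $H$ of nullity two. It is regular because the kernels converge. The non-zero eigenvalues keep their signs, so semidefiniteness is preserved.

For a contraction give $e$ the weight $1/t$. Use coordinates $(y,z)$ on $\cX$, where $z=x_e$ and $y$ lies in the subspace $x_e=0$, which is the space belonging to $H/e$. The form of $H$ is
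$$Q_\omega(y)+2z\,\ell_\omega(y)+(c_\omega+1/t)z^2,$$
where $\ell_\omega$ is a linear function and $c_\omega$ is a number, both depending linearly on $\omega$. Eliminating $z$ leaves
$$P_{\omega,t}(y)=Q_\omega(y)-\frac{t}{1+tc_\omega}\,\ell_\omega(y)^2,$$
which is smooth at $t=0$. Lemma \ref{lem:ift}(b) gives a proper weighting of $H$ of nullity two. On its kernel we have $z=-t\ell_\omega(y)/(1+tc_\omega)$. So its kernel realization tends to that of $\omega_0$, and it is regular for small $t$.
\end{proof}

The next lemma takes us back to non-degenerate realizations.

\begin{lemma}\label{lem:generic}
Let $\omega_0$ be a regular weighting of a simple $3$-connected graph $G$. Then arbitrarily close to $\omega_0$ there is a regular weighting $\omega$ that is a stress of a realization in general position. If $G$ is globally rigid, then the realization can be chosen to be generic. If $\omega_0$ is semidefinite, then so is $\omega$.
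\end{lemma}

\begin{proof}
By Lemma \ref{lem:ift}(a) and Theorem \ref{thm:null}(c), no proper subvariety of $\Delta(G)$ contains all real points of $\Delta(G)$ near $\omega_0$. Thus every non-empty Zariski open subset of $\Delta(G)$ has real points arbitrarily close to $\omega_0$.

On the Zariski open set where the nullity is exactly two, the kernel realization is given locally by rational functions of $\omega$. Hence the weightings whose kernel realization is in general position form a Zariski open set. It is non-empty by Theorem \ref{thm:null}(a), which proves the first statement.

If $G$ is globally rigid, consider instead the weightings whose kernel realization has a rigidity matrix of rank $2|V|-3$. This set is Zariski open, and it is non-empty by Theorem \ref{thm:null}(b). Choose a real point $\omega_1$ in it near $\omega_0$, with kernel realization $p_1$. A generic $p$ close to $p_1$ has a stress $\omega$ close to $\omega_1$.

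In both cases $\omega$ has nullity at least two and is close to $\omega_0$. So it has nullity two, it is regular, and $Q_\omega$ has the same signature as $Q_{\omega_0}$.
\end{proof}

We next express the nullity in terms of the struts. Suppose that the cables form a connected spanning subgraph, and fix positive weights on them. They define a positive definite form $A$ on $\cX$. Orient the struts $s_1,\dots,s_k$, and put $\beta_i(x)=x(a)-x(b)$ if $s_i$ has tail $a$ and head $b$. Define $x^i\in\cX$ by $A(x^i,\cdot)=\beta_i$. The \emph{transfer matrix} $Y$ has entries $Y_{ij}=\beta_i(x^j)$. It is symmetric and has a positive diagonal.

\begin{lemma}\label{lem:transfer}
Give $s_i$ the weight $-1/D_i$, where $D_i>0$, and let $D={\rm diag}(D_i)$. The map $\xi\mapsto x=\sum_i\xi_ix^i$ is an isomorphism from $\ker(D-Y)$ to $\ker Q_\omega$, under which $\beta_i(x)=D_i\xi_i$. Moreover, $\omega$ is semidefinite if and only if $D-Y$ is positive semidefinite.
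\end{lemma}

\begin{proof}
Consider the form $A(x,x)-2\sum_i\xi_i\beta_i(x)+\sum_iD_i\xi_i^2$. It is positive definite in $x$ and in $\xi$ separately. Eliminating $\xi$ gives $Q_\omega$, and eliminating $x$ gives $D-Y$. Its kernel is described by the equations $x=\sum_i\xi_ix^i$ and $\beta_i(x)=D_i\xi_i$.
\end{proof}

Suppose that $s_i$ is directed from $a$ to $b$ and $s_j$ from $c$ to $d$. Kirchhoff's formula, see \cite{Cha}, states that
\begin{equation}\label{eq:kir}
Y_{ij}=\frac{F(ac,bd)-F(ad,bc)}{\tau}.
\end{equation}
Here the weight of a forest is the product of its edge weights, $\tau$ is the total weight of the spanning trees of cables, and $F(ac,bd)$ is the total weight of the spanning forests of cables with two components, one containing $a,c$ and the other containing $b,d$. Since the cables form a connected graph, $F(ac,bd)>0$ if and only if $ac\,|\,bd$.

\begin{lemma}\label{lem:two}
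Let $H$ be a signed graph with exactly two struts $ab$ and $cd$, whose cables form a connected spanning subgraph. If $ac\,|\,bd$ and $ad\,|\,bc$, then $H$ has a proper regular semidefinite weighting.
\end{lemma}

\begin{proof}
The numerator $N$ of $Y_{12}$ in (\ref{eq:kir}) is a homogeneous multi-affine polynomial in the cable weights, and it has monomials of both signs. Any one monomial dominates when its variables are large. So $N$ takes both signs at generic positive weights. Pass from one such point to the other by changing one weight at a time. In some step $N$ changes sign. This gives positive weights and a cable $g$ with $Y_{12}=0$ and $\partial Y_{12}/\partial\omega(g)\neq0$.

Put $D_i=Y_{ii}$, so that $D-Y=0$. By Lemma \ref{lem:transfer} the resulting weighting is semidefinite of nullity two, with kernel realization $(x^1,x^2)$. The two struts have the vectors $(Y_{11},0)$ and $(0,Y_{22})$. Since $\partial Y_{12}/\partial\omega(g)=-x^1_gx^2_g$, the cable $g$ has a third direction.
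\end{proof}

\section{Signed $3$-connected graphs}\label{sec:three}

In this section $3$-connected graphs are simple, unless parallel edges are mentioned explicitly. We prove the following classification.

\begin{theorem}\label{thm:three}
Let $H$ be a $3$-connected signed graph. Then some realization of $H$ in general position has a proper stress if and only if $H$ is not exceptional. If $H$ is globally rigid and not exceptional, then the realization can be chosen to be generic.
\end{theorem}

We begin with necessity.

\begin{lemma}\label{lem:nec}
No realization of an exceptional signed graph in general position has a proper stress.
\end{lemma}

\begin{proof}
Suppose that $\omega$ is such a stress. It has nullity at least two. In cases (X1) and (X2) the cables form a connected spanning subgraph, since $H$ is $3$-edge-connected. By Lemma \ref{lem:transfer} there must be two struts, and $Y_{12}=0$. But some cycle contains both struts, so exactly one of the two relations in (X2) holds. Then $Y_{12}\neq0$ by (\ref{eq:kir}), a contradiction.

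In case (X3) direct the struts $s_1=ab$, $s_2=bc$, $s_3=cd$ along the path. The graph $H-\{b,c\}$ is connected and consists of cables, and both $b$ and $c$ are joined to it by cables. So Lemma \ref{lem:transfer} applies, and $D-Y$ has rank at most one. Its minor with rows $1,2$ and columns $2,3$ vanishes, which gives
$$D_2Y_{13}=Y_{22}Y'_{13},\qquad\hbox{where } Y'_{13}=Y_{13}-Y_{12}Y_{23}/Y_{22}.$$
The vector $x^3-(Y_{23}/Y_{22})x^2$ lies in the subspace $\beta_2=0$ and represents $\beta_3$ there. Thus $Y'_{13}$ is the transfer entry of $s_1$ and $s_3$ after $b$ and $c$ have been identified. In that graph $ad\,|\,bc$ holds and $ac\,|\,bd$ fails, so $Y'_{13}<0$. In $H$ the relation $ad\,|\,bc$ fails, so $Y_{13}\geq0$. This is a contradiction.

In case (X4) put the hub at the origin and read indices modulo four. Let $w_i$ be the weight of the rim edge from $i$ to $i+1$, and let
$$a_i=\det(p_i,p_{i+1}),\qquad t_i=\det(p_i-p_{i-1},\,p_{i+1}-p_i).$$
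Equilibrium at $i$ reads $w_i(p_{i+1}-p_i)+w_{i-1}(p_{i-1}-p_i)=\omega(hi)p_i$. Taking the determinant with $p_i$ shows that $w_ia_i$ is a constant $\lambda\neq0$. Taking it with $p_{i+1}-p_i$ gives $t_i=-\lambda\,\omega(hi)/(w_{i-1}w_i)$. In $W^*$ the signs alternate along the rim and also along the spokes. Hence the $t_i$ alternate in sign. But $t_1+t_3=t_2+t_4$, since both sides equal twice the signed area of the rim.
\end{proof}

By Lemma \ref{lem:generic} it remains to show that every $3$-connected signed graph that is not exceptional is stressable. We may assume that there are at least as many cables as struts. If there are at most two struts, Lemma \ref{lem:two} gives the result. For more struts we use minors.

Call a signed $K_4$ \emph{good} if both signs occur and the product of the signs of two opposite edges is the same for all three opposite pairs. This means that the edges of one sign form a triangle or a $4$-cycle. A good $K_4$ is stressable. Indeed, let $\alpha$ be the affine dependency of four points in general position. The weights $\pm\alpha_u\alpha_v$ form a regular weighting, with $Q_\omega=\mp(\sum_u\alpha_ux(u))^2$. The convex and the non-convex position give all good sign patterns.

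We use the graph form of Bixby's lemma \cite{Bix}: if $e$ is an edge of a $3$-connected graph $H$ with at least five vertices, then $H/e$ is $3$-connected up to parallel edges, or $H-e$ is a subdivision of a $3$-connected graph. In the first case delete one edge from each parallel pair of $H/e$. In the second case contract one edge from each \emph{series pair}, that is, from the two edges at each vertex of degree two in $H-e$. Always remove a cable if the pair contains one. We denote a $3$-connected minor obtained in this way by $H_e$.

A cable is \emph{tight} if it forms a triangle with two struts, or if it has an end of degree three that is incident with two struts. Otherwise it is \emph{loose}. If $e$ is a loose cable, then only cables are deleted or contracted in forming $H_e$.

\begin{lemma}\label{lem:loose}
Let $H$ be $3$-connected with at most four struts and at least five cables. Then $H$ has a loose cable, or $H$ has five vertices and four struts with a common end.
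\end{lemma}

\begin{proof}
Suppose that all cables are tight. If four struts have a common end, then every cable joins two of their other ends, and $H$ has five vertices. We show that otherwise there are at most four cables. For a vertex $v$ of degree three with two struts, let $g(v)$ denote the only cable at $v$.

Suppose that the struts contain a triangle. Then every cable has an end $v$ on this triangle such that it equals $g(v)$ or joins $v$ to the far end of a strut attached to the triangle. There is at most one such cable for each $v$, so there are at most three cables.

Now suppose that there is no triangle of struts. Charge each cable to the common end of two struts that make it tight. A vertex with two struts is charged at most twice, and a vertex with three struts at most three times. Five charges are possible only for the following sets of struts, and then the cables are among those listed:
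$$\begin{array}{ll}
ab,bc,cd,da: & \{ac,g(a),g(c)\}\cup\{bd,g(b),g(d)\},\\
ab,bc,cd,df: & \{ac,cf,g(c)\}\cup\{bd,g(b),g(d)\},\\
ab,ac,ad,df: & \{bc,af\}\cup\{bd,cd,g(d)\}.
\end{array}$$
Since $g(v)$, when defined, is the only cable at $v$, each of the six sets contains at most two distinct cables.
\end{proof}

\begin{lemma}\label{lem:threestruts}
If a $3$-connected signed graph $H$ with exactly three struts is not stressable, then it satisfies (X3).
\end{lemma}

\begin{proof}
A $3$-connected graph other than $K_4$ has at least eight edges. So by Lemma \ref{lem:loose} we can reduce $H$ to $K_4$ by deleting and contracting cables only. (The existence of a $K_4$ minor through three given edges is due to Oxley \cite{Oxl}.) This $K_4$ is not good, so its struts form a path $e,m,f$. Orient them along this path. The cables of the $K_4$ form a connected spanning subgraph, and hence so do the cables of $H$.

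In $K_4/m$ some cycle passes $e$ and $f$ in the same direction. In $K_4-m$ some cycle passes them in opposite directions. These cycles lift to $H/m$ and $H-m$, and neither of these graphs is stressable. By Lemma \ref{lem:two}, every cycle through $e$ and $f$ passes them in the same direction in $H/m$, and in opposite directions in $H-m$.

Suppose that an end $v$ of $m$ is incident with neither $e$ nor $f$. The $2$-connected graph $H-v$ has a cycle through $e$ and $f$. This is a cycle of both $H/m$ and $H-m$, a contradiction. So $e,m,f$ form a path $ab,bc,cd$ in $H$ itself. The relation $ad\,|\,bc$ would give a cycle of $H-m$ that passes $e$ and $f$ in the same direction. Hence it fails.
\end{proof}

We now deal with the small graphs. List the edges of a wheel in the cyclic order spoke, rim edge, spoke, rim edge, and so on, so that consecutive edges share a rim vertex. The signs form a cyclic word. Deleting a spoke and contracting a neighbouring rim edge removes two consecutive letters, and any two consecutive letters can be removed in this way. In the word of $K_4$ opposite edges are three places apart. So the words \w{+++{-}{-}{-}}, \w{+-+-+-} and \w{++-++-} and their negatives are good. The word of $W^*$ is \w{++{-}{-}++{-}{-}}, and it determines $W^*$ up to isomorphism.

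\begin{lemma}\label{lem:small}
The following $3$-connected signed graphs are stressable:\\
(a) those obtained from $W^*$ by changing the sign of one edge,\\
(b) those with four cables and four struts, other than $W^*$,\\
(c) those with five cables and four struts.
\end{lemma}

\begin{proof}
In each case we find a good $K_4$ minor. The only $3$-connected graph with eight edges is the wheel with four spokes. Up to rotation, reversal and negation, the word in (a) is the first one below, and the words in (b) are the other six. Removing the underlined letters leaves a good word.
$$\underline{\w{+}}\w{++-++-}\underline{\w{-}}\qquad
\w{+++}\underline{\w{+-}}\w{{-}{-}{-}}\qquad
\w{+++{-}{-}{-}}\underline{\w{+-}}\qquad
\w{+++-}\underline{\w{-+}}\w{{-}{-}}$$
$$\w{+}\underline{\w{+-}}\w{-+-+-}\qquad
\w{++-+}\underline{\w{{-}{-}}}\w{+-}\qquad
\w{+-+-+-}\underline{\w{+-}}$$

In (c) the graph is $K_5$ minus an edge, the prism, or $K_{3,3}$. No six edges have the same sign, so a $K_4$ minor is good as soon as its three products agree. Suppose that there is no such minor, and let $\sigma$ denote the sign.

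\emph{$K_5$ minus an edge.} Let $u,v$ be the non-adjacent vertices and $x,y,z$ the others. The products $\sigma(ux)\sigma(yz)$, $\sigma(uy)\sigma(xz)$, $\sigma(uz)\sigma(xy)$ are not all equal. We may assume that the last one differs from the other two. If $vx$ or $vy$ had a different sign from $xy$, then it could replace $xy$ after contracting the other one, and we would get a good $K_4$. So the edges of the triangle $vxy$ have a common sign $s$. By symmetry, one of the three products at $v$ differs from the other two, and the edge of $xyz$ that occurs in it forms with $u$ a triangle whose edges have a common sign $s'$.

If this triangle is $uxy$, then the two triangles consist of the five cables. All three products at $u$ are then negative, a contradiction. So we may assume that it is $uyz$. Then $\sigma(uy)\sigma(xz)\neq\sigma(uz)\sigma(xy)$ gives $\sigma(xz)=-s$, and $\sigma(vy)\sigma(xz)\neq\sigma(vx)\sigma(yz)$ gives $\sigma(xz)=-s'$. Thus $s=s'$, and six edges have the same sign, a contradiction.

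\emph{The prism.} This is the planar dual of the previous graph. Duality takes minors to minors and a good $K_4$ to a good $K_4$, so this case follows.

\emph{$K_{3,3}$.} Write the signs as a $3\times3$ matrix $(\sigma_{ij})$. Delete the edge $33$, contract one of $13,23$, and contract one of $31,32$. We obtain a $K_4$ in which the opposite pairs are $\{11,22\}$, $\{12,21\}$ and the two remaining edges. Suppose that two rows, say the first two, differ in an odd number of places. After permuting the columns we have $\sigma_{11}\sigma_{22}=\sigma_{12}\sigma_{21}$ and $\sigma_{13}\neq\sigma_{23}$. Then one of the two choices between $13$ and $23$ gives a good $K_4$. Hence the numbers of struts in the three rows have the same parity, so they are $2,2,0$ in some order. The same holds for the columns. We may therefore assume that the struts are $11,12,21,22$, and then the $K_4$ above is good.
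\end{proof}

\begin{lemma}\label{lem:four}
Every $3$-connected signed graph $H$ with at least four cables and at least four struts, other than $W^*$, is stressable.
\end{lemma}

\begin{proof}
We use induction on the number of edges, and assume that there are at least as many cables as struts. By Lemma \ref{lem:small} we may suppose that $H$ has at least ten edges. We shall use Lemma \ref{lem:minor} without further mention.

\medskip\noindent
\emph{Case 1: there are exactly four struts.} If $H=K_5$, then we delete a cable and apply Lemma \ref{lem:small}(c). So suppose that $H$ has at least six vertices. By Lemma \ref{lem:loose} there is a loose cable $e$, and $H_e$ has four struts. A contraction loses one vertex, and a deletion loses at most three edges, so $H_e\neq K_4$. Thus $H_e$ has at least eight edges, and we are done by induction unless $H_e=W^*$.

Let $H_e=W^*$. If one of the parallel or series pairs contains a strut, then keeping the cable of this pair instead gives a minor as in Lemma \ref{lem:small}(a). So suppose that all these pairs consist of cables.

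First let $H-e$ be a subdivision of $W^*$. The cables of $H-e$ form a subdivision of the spanning path $2,1,h,3,4$, and $e$ is a chord of it. If an end of $e$ is a subdividing vertex, contract it into its neighbour on the path that is farther from the other end of $e$. We obtain $W^*$ together with a cable that is not parallel to a cable of $W^*$. This cable is either parallel to a strut or joins two non-adjacent vertices. Accordingly, Lemma \ref{lem:small}(a) or (c) applies.

Next let $H/e$ be $W^*$ with some cables doubled, where $e=uv$. As $H$ has at least ten edges, some vertex $x$ is joined to both $u$ and $v$ by cables. If $u$ has degree at least four, then $H-xu$ is $3$-connected, because contracting $e$ in it gives a $3$-connected graph and both ends of $e$ have degree at least three. In this case we are done by induction. The same applies to $v$. So $u$ and $v$ have degree three, and $x$ is their only common neighbour. Then $H-xu$ is a subdivision of $W^*$, and $xu$ is loose. We are back in the previous situation with $xu$ in place of $e$.

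\medskip\noindent
\emph{Case 2: there are at least five struts.} If $H$ is not a wheel, then by Tutte's wheel theorem \cite{Tut} one of $H-e$ and $H/e$ is simple and $3$-connected for some edge $e$. It has at least nine edges and at least four of each sign, so we are done by induction.

Let $H$ be a wheel with word $(\sigma_i)$. If $\sigma_i\neq\sigma_{i+1}$, then removing these two letters leaves at least four edges of each sign. By induction we may suppose that the result is always $W^*$. If $\sigma_{i+2}\neq\sigma_i$, then removing $\sigma_{i+1},\sigma_{i+2}$ instead gives $W^*$ with one sign changed, and Lemma \ref{lem:small}(a) applies. So we may suppose that $\sigma_i\neq\sigma_{i+1}$ always implies $\sigma_{i+2}=\sigma_i$. Then the word alternates. It still alternates after two consecutive letters are removed, so it does not reduce to the word of $W^*$, a contradiction.
\end{proof}

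Lemmas \ref{lem:two}, \ref{lem:threestruts} and \ref{lem:four} show that a $3$-connected signed graph that is not exceptional is stressable. Together with Lemmas \ref{lem:generic} and \ref{lem:nec} this proves Theorem \ref{thm:three}.

\section{Weakly rigid tensegrity graphs in $\R^2$}\label{sec:rigid}

To pass from the blocks to the whole graph we must place the blocks simultaneously and combine their stresses. Call a set of realizations \emph{ample} if it is non-empty, open, and invariant under the similarities of the plane.

\begin{lemma}\label{lem:place}
For each block $J$ of $G$ let $U_J$ be an ample set of realizations of $J$. Then there is a generic realization of $G$ whose restriction to every block $J$ lies in $U_J$.
\end{lemma}

\begin{proof}
Let $U,U'$ be ample sets of realizations of two graphs with at most two common vertices. Choose an injective member of each. After applying a similarity to one of them, they agree on the common vertices. So the realizations of the union that restrict to members of $U$ and $U'$ form an ample set. By Lemma \ref{lem:blocks}(c) we thus obtain an ample set of suitable realizations for each non-trivial $\cR_2$-component.

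Every non-empty family of such components has a member that shares at most two vertices with the union of the others, as in \cite[Lemma 6.2]{JT}. Indeed, suppose that the members have $n_i$ vertices, of which $y_i\geq3$ are shared, and that their union has $n$ vertices. The components are rigid and their ranks add up, so
$$2n-3\ \geq\ \sum_i(2n_i-3)\ \geq\ \sum_i(2n_i-y_i)\ \geq\ 2n,$$
which is impossible. Hence the components can also be added one at a time. We end with a non-empty open set of suitable realizations of $G$, and it contains a generic one.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $p$ be generic and let $H$ be a non-trivial $\cR_2$-component of the underlying graph of $T$, with blocks $J_1,\dots,J_t$. Then $(H,p)$ has a proper stress if and only if the blocks $(J_i,p)$ have nowhere zero stresses whose signs are compatible with $T$.
\end{lemma}

\begin{proof}
Order the blocks as in Lemma \ref{lem:blocks}(c). If an edge $e$ lies in several blocks, then all of them except the first satisfy $e_i=e$.

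Suppose that $\omega_1,\dots,\omega_t$ are nowhere zero stresses of the blocks with compatible signs. We choose multipliers $\lambda_i>0$, starting with $\lambda_1=1$. Take the shared edges in the order of the first block containing them. When $e$ is reached, the multiplier of its first block has been chosen, and those of the other blocks containing $e$ have not. By compatibility we can choose the latter so that $\sum_i\lambda_i\omega_i(e)$ is positive if $e$ is a cable, negative if $e$ is a strut, and zero if $e$ is virtual. A cable or strut that lies in only one block has the right sign already. Thus $\sum_i\lambda_i\omega_i$ is a proper stress of $(H,p)$.

Conversely, let $\omega$ be a proper stress of $(H,p)$, extended by zero to the virtual edges. The edges of $J_t-e_t$ are in equilibrium at every vertex except possibly the two ends of $e_t$. The resulting forces at these two points have zero sum and zero torque, so a suitable weight on $e_t$ balances them. This gives a stress $\omega_t$ of $J_t$ such that $\omega-\omega_t$ is a stress of $J_1\cup\dots\cup J_{t-1}$. Continuing, we can write $\omega=\sum_i\omega_i$, where $\omega_i$ is a stress of $(J_i,p)$.

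We still have to remove the zeros. Each block is $\cR_2$-connected, so it has a nowhere zero stress $\omega'_i$. Every virtual edge lies in at least two blocks. Hence, proceeding as in the previous paragraphs but allowing multipliers of either sign, we can rescale the $\omega'_i$ by non-zero numbers so that $\sum_i\omega'_i$ vanishes on the virtual edges. For small $\varepsilon>0$ the stresses $\omega_i+\varepsilon\omega'_i$ are nowhere zero. Their sum is positive on the cables, negative on the struts and zero on the virtual edges. So their signs are compatible with $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $(T,p)$ be generic and rigid. By Theorem \ref{thm:RW}, $G$ is rigid and there is a proper stress. It vanishes on the $\cR_2$-bridges, so these are bars. Its restriction to each non-trivial component is a proper stress. Lemma \ref{lem:sum} gives a compatible signing in which every block has a proper stress at $p$. By Lemma \ref{lem:nec} no block is exceptional.

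Conversely, suppose that (a), (b) and (c) hold, and fix a signing as in (c). For a block $J$ let $U_J$ be the set of its realizations that have a stress with the prescribed signs and a rigidity matrix of rank $2|V(J)|-3$. This set is open and invariant under similarities. It is non-empty by Lemma \ref{lem:blocks}(b) and Theorem \ref{thm:three}. Choose a generic $p$ by Lemma \ref{lem:place}. By Lemma \ref{lem:sum} every non-trivial component has a proper stress at $p$. The sum of these stresses is a proper stress of $(T,p)$, since the remaining edges are bars. Hence $(T,p)$ is rigid by Theorem \ref{thm:RW}.
\end{proof}

\section{Weakly globally rigid tensegrity graphs in $\R^2$}\label{sec:global}

Theorem \ref{thm:global} rests on a dichotomy. A coherent orientation lets us fold every realization onto a line. If there is no coherent orientation, then there is a semidefinite regular weighting.

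\begin{lemma}\label{lem:fold}
Suppose that the cables of $\tilde T$ form a connected spanning subgraph and that its struts have a coherent orientation. Then every realization $(T,p)$, in any dimension, is respected by a realization on the line.
\end{lemma}

\begin{proof}
Let $\ell$ denote the edge lengths of $p$. Form a directed graph in which each cable $e$ of $\tilde T$ gives two opposite arcs of cost $\ell(e)$, and each strut $e$ gives one arc of cost $-\ell(e)$, directed according to the orientation.

We claim that every directed cycle has at most one strut. Otherwise choose a directed cycle $Z$ with $k\geq2$ struts, where $k$ is minimum. By coherence $k\geq3$. Removing the struts from $Z$ leaves $k$ disjoint paths of cables. Since the cables form a connected graph, two of these paths are joined by a path of cables that is internally disjoint from $Z$. This path splits $Z$ into two directed cycles, each with at least one strut. One of them has at least two and fewer than $k$ struts, a contradiction.

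By the claim and the triangle inequality, no directed cycle has negative cost. So there is a potential $q:V\to\R$ such that $q(v)-q(u)$ is at most the cost of $uv$, for every arc $uv$. Then $|q(u)-q(v)|\leq\ell(uv)$ for the cables and $|q(u)-q(v)|\geq\ell(uv)$ for the struts of $\tilde T$. For a bar of $T$ both inequalities hold.
\end{proof}

\begin{lemma}\label{lem:psd}
Suppose that the cables of $\tilde T$ form a connected spanning subgraph and that its struts have no coherent orientation. Then $\tilde T$ has a proper regular semidefinite weighting.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:minor} we may delete struts. So by Lemma \ref{lem:two} we may suppose that no two struts $ab,cd$ satisfy both $ac\,|\,bd$ and $ad\,|\,bc$. Fix positive weights on the cables and an orientation of the struts. By (\ref{eq:kir}), an off-diagonal entry $Y_{ij}$ is negative if and only if some cycle whose only struts are $s_i,s_j$ passes both of them forwards. Reversing $s_i$ changes the signs of the off-diagonal entries in row and column $i$.

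Join two struts if their entry in $Y$ is non-zero. If the product of the entries were positive along every cycle of this auxiliary graph, then we could reverse some struts and make all entries non-negative. That would be a coherent orientation. So some cycle has a negative product, and a shortest such cycle $s_1,\dots,s_k$ has no chord. Delete all other struts.

We construct a positive semidefinite $k\times k$ matrix $M$ that agrees with $-Y$ off the diagonal. Its prescribed entries vanish except for $M_{12},M_{23},\dots,M_{k1}$ and their transposes, and the product of these $k$ numbers has sign $(-1)^{k+1}$. We claim that for any such numbers we can take
$$M=\sum_{j=2}^{k-1}w_jw_j^\top,\qquad\hbox{where } w_j \hbox{ has support } \{1,j,j+1\}.$$
For $k=3$ this holds because three numbers with a positive product are the pairwise products of three non-zero reals. For $k>3$ choose $\mu$ with $\mu M_{k-1,k}M_{k1}>0$. Obtain $w_{k-1}$ from the triangle $1,k-1,k$ with the entry $\mu$ at $(1,k-1)$. Then apply induction to the cycle $1,\dots,k-1$ with the entry $-\mu$ at $(1,k-1)$. Its product has sign $(-1)^k$, as required.

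The vectors $w_j$ are linearly independent, so $M$ has nullity two. On its kernel $\xi_1$ and $\xi_2$ are free coordinates, and $\xi_3$ is a combination of them with two non-zero coefficients. Put $D_i=Y_{ii}+M_{ii}>0$, so that $D-Y=M$. By Lemma \ref{lem:transfer} we obtain a proper semidefinite weighting of nullity two, in whose kernel realization $s_1,s_2,s_3$ have three different directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We prove the generic and the general position version together. Clearly (b) implies (a).

Suppose that $(T,p)$ is globally rigid and in general position. Then the bar framework $(G,p)$ is globally rigid. The graph $G$ is $3$-connected, since otherwise we could reflect one side of a separator of size at most two in a line through its points. If $p$ is generic, then $G$ is also $\cR_2$-connected by Theorem \ref{thm:JJ}. If the cables of $\tilde T$ did not form a connected spanning subgraph, then we could translate one of its components far away. Finally, $p$ is not collinear, so by Lemma \ref{lem:fold} there is no coherent orientation. Thus (a) implies (c).

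Suppose that (c) holds. Lemma \ref{lem:psd} gives a proper regular semidefinite weighting of $\tilde T$. Adding the two weights on each bar gives a weighting of $G$ that is proper for $T$ and has the same quadratic form. It is again regular. By Lemma \ref{lem:generic}, some nearby proper regular semidefinite weighting is a stress of a realization in general position. If $G$ is $\cR_2$-connected, then it is globally rigid by Theorem \ref{thm:JJ}, and the realization can be chosen to be generic. By Theorem \ref{thm:super} it is universally rigid. Thus (c) implies (b).
\end{proof}

\section{Concluding remarks}\label{sec:con}

\subsection{Algorithms}

\begin{theorem}\label{thm:alg}
There are deterministic polynomial time algorithms for deciding whether a tensegrity graph is weakly rigid in $\R^2$, and whether it is weakly globally rigid in $\R^2$.
\end{theorem}

\begin{proof}
Rigidity, the $\cR_2$-components and the blocks can be computed in polynomial time \cite{Jor}. The relation $ab\,|\,cd$ can be tested in polynomial time as well \cite{Sey,Shi}.

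For Theorem \ref{thm:global}(c) we test both relations for every pair of struts of $\tilde T$. If both hold for some pair, then there is no coherent orientation. Otherwise each pair imposes at most one parity condition on the directions of its two struts, and these conditions form a linear system over the field with two elements.

For Theorem \ref{thm:rigid}(c), first consider one block with a non-empty list of permitted signs on each edge. If at least nine edges permit both signs, then we can choose five cables and four struts among them, and the block is not exceptional. Otherwise there are at most $2^8$ choices, and we test each of them. So this list problem can be solved in polynomial time.

Now take a component with blocks $J_1,\dots,J_t$, ordered as in Lemma \ref{lem:blocks}(c). For $i\geq2$ let the parent of $J_i$ be the first block that contains $e_i$. Let $\Lambda_i$ be the set of signs of $e_i$ in $J_i$ that extend to a signing of $J_i$ and its descendants which has no exceptional block and is compatible at every edge other than $e_i$. We compute the sets $\Lambda_i$ in decreasing order of $i$, and reject if one of them is empty. For an edge $e\neq e_i$ of $J_i$, the other blocks containing $e$ are the children $J_k$ with $e_k=e$. Permit a sign on $e$ if, together with some choice from their sets $\Lambda_k$, it supplies the at most two signs that compatibility requires at $e$. Then $\Lambda_i$ is found by solving two list problems, one for each sign of $e_i$. One more list problem, for $J_1$, decides the component.
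\end{proof}

\subsection{Higher dimensions}

Our characterizations concern the plane, and we leave both problems open for $d\geq3$. Lemma \ref{lem:fold} gives a necessary condition for weak global rigidity in every dimension $d\geq2$. The proofs of Lemmas \ref{lem:ift} and \ref{lem:minor} do not depend on the nullity being two. The steps that are specific to the plane are Theorem \ref{thm:null}(c), the block decomposition, and the classification of the sign patterns. It would be interesting to know whether every weakly globally rigid tensegrity graph in $\R^d$ on at least $d+2$ vertices has a generic super stable realization. This holds for bar frameworks by \cite{CGT}, and for $d=2$ by the proof of Theorem \ref{thm:global}.

\end{document}
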